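# Damping of an ultracold Fermi gas in a non-Abelian gauge field: Finite temperature law and Pauli limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damping of the *Zitterbewegung* of a Fermi gas in a two-dimensional non-Abelian gauge field. For a harmonically trapped ideal gas, we obtain the damping time at any temperature, together with a closed form that is proved to be accurate to 4%. We then show that the Pauli principle limits the damping time of every $N$-fermion state of given size. For isotropic momentum distributions, we determine the optimal constant at large $N$. The zero-temperature trapped gas lies within 0.5% of this limit. A second bound, on the direction-averaged damping time, requires no isotropy.

## I. Introduction

Laser-dressed atoms give access to gauge fields whose components do not commute [1]. Such a field sets a wave packet into an oscillation analogous to the *Zitterbewegung* of the Dirac equation [2]. The oscillation has been observed in condensates [3], and in a strontium Fermi gas subject to two-dimensional SU(2) and SU(3) gauge fields [4,5].

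The momentum spread of the gas damps this motion, because the two energy branches travel at different velocities and cease to overlap [6]. A similar dephasing occurs in Bragg interferometry with fermions [7]. It can be countered by a time-dependent drive [8], but here the field is static. The closest work is that of Hasan *et al.* [9], who used a Maxwell-Boltzmann distribution and obtained a Gaussian decay $e^{-t^2/\tau_{\rm MB}^2}$ with

$$
\tau_{\rm MB}=\frac{\hbar}{u}\sqrt{\frac{2}{mk_BT}},\qquad 
u=\frac{2v_r}{3}\sqrt{\frac{5+4\cos2\Theta}{2+\cos2\Theta}}. \tag{1}
$$

Here $m$ is the atomic mass, $v_r=\hbar k/m$ is the recoil velocity, and $\Theta$ is the direction of the mean momentum. Equation (1) diverges as $T\to0$ and generally overestimates the measured times. Simulations at $T/T_F=0.2$ and $0.3$ showed that Fermi statistics shortens the decay [9]. The later SU(3) study also treats degeneracy by numerical sampling [5].

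In this paper, we consider the same Hamiltonian,

$$
\hat H=\frac{\hat{\mathbf q}^2}{2m}-\frac{\hat{\mathbf q}\cdot\hat{\mathbf A}}{m},\qquad \hat{\mathbf q}=\mathbf P+\hat{\mathbf p}, \tag{2}
$$

where $\mathbf P=P_0(\cos\Theta,\sin\Theta)$ is the imposed boost. We replace Eq. (1) by a law valid at any degeneracy. We also determine how long the oscillation can last when the fermions are prepared in an arbitrary state. For an isotropic momentum distribution and large $N$, the answer is

$$
\tau\le 3.004\,\frac{\Delta}{u\,N^{1/3}},
$$

where $\Delta$ is the rms size of the cloud. The constant is optimal.

The proof maps the damping time onto the energy of a self-gravitating body in momentum space. Its tools are known: the Lieb-Thirring inequality [10], the theory of polytropes, and the coherent-state method used for gravitating fermions [11] and fermionic Hardy inequalities [12]. To our knowledge, the mapping and the resulting limits on the damping time are new.

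The paper is organized as follows. Section II describes the initial gas, and Section III its evolution in the gauge field. Section IV treats the trapped gas at finite temperature. Section V establishes the Pauli limit, and Section VI concludes.

## II. The Fermi gas before the evolution

We consider $N$ fermions in one internal state. Their motional state may be mixed, correlated by interactions, or entangled with spectator atoms. We use only that the one-body density matrix obeys $0\le\gamma\le1$ and ${\rm Tr}\,\gamma=N$.

Let $n(\mathbf p)$ be the three-dimensional momentum distribution, normalized to one. Brackets denote averages over $n$, with $\mathbf p$ and $\mathbf p'$ drawn independently. Let $\Sigma$ be the covariance matrix of the position. We define

$$
\Delta=(\det\Sigma)^{1/6},\qquad \ell=\frac{\Delta}{(6\pi^2N)^{1/3}},\qquad I[n]=\int n^{5/3}d^3p .
$$

The Lieb-Thirring inequality [10] states that, for $0\le\gamma\le1$ with density $\varrho$,

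$$
{\rm Tr}(-\nabla^2\gamma)\ge\tfrac35(6\pi^2/\kappa)^{2/3}\int\varrho^{5/3}.
$$

It holds with $\kappa=1.456$ [13]. A recent preprint on matrix potentials [14], combined with the lifting argument of Ref. [13], lowers this to $2/\sqrt3$. We do not need that improvement.

We apply the inequality in momentum space, where $\hat{\mathbf r}=i\hbar\nabla_{\mathbf p}$. A translation and a volume-preserving linear map center the cloud and bring $\Sigma$ to $\Delta^2\mathbb 1$ without changing $I$. Therefore

$$
I[n]\le5\kappa^{2/3}\ell^2/\hbar^2 . \tag{3}
$$

For a classical phase-space occupation $0\le W(\mathbf r,\mathbf p)\le1$, Eq. (3) holds with $\kappa=1$. Indeed, at each $\mathbf p$ the second moment of $\mathbf r$ is smallest when $W$ fills the ball of radius $\hbar[6\pi^2Nn(\mathbf p)]^{1/3}$. This choice gives equality.

The gas of Ref. [9] is described by the Thomas-Fermi distribution in a harmonic trap [15], with occupation $f(\varepsilon)=(z^{-1}e^{\varepsilon/k_BT}+1)^{-1}$. We write $F_s(z)=-{\rm Li}_s(-z)$, so that the fugacity obeys $F_3(z)=(T_F/T)^3/6$. The distribution of one momentum component and its variance are

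$$
\rho(p)=\frac{F_{5/2}(ze^{-p^2/2mk_BT})}{\sqrt{2\pi mk_BT}\,F_3(z)},\qquad 
\delta p^2=mk_BT\,\frac{F_4(z)}{F_3(z)}. \tag{4}
$$

At $T=0$, with $p_F=\sqrt{2mk_BT_F}$, one has

$$
\rho(p)=\frac{16}{5\pi p_F}\Big(1-\frac{p^2}{p_F^2}\Big)_+^{5/2},\qquad 
\delta p^2=\frac{p_F^2}{8},\qquad 
\Delta=\frac{(6N)^{1/3}\hbar}{\sqrt2\,p_F}. \tag{5}
$$

## III. Evolution in the non-Abelian gauge field

The atoms start in the dark state $|D_2\rangle$ of the tripod scheme [4,9] and evolve under Eq. (2). We neglect the laser ramp and the collisions during the evolution. The dark states of Ref. [9] give

$$
\hat{\mathbf A}=\hbar k\,(1,\tfrac13)+\frac{m\hbar}{2}M^T\hat{\boldsymbol\sigma},\qquad 
M=\frac{k}{3m}\begin{pmatrix}\sqrt3&-\sqrt3\\3&1\end{pmatrix},
$$

where $\hat{\boldsymbol\sigma}=(\hat\sigma_x,\hat\sigma_z)$ and $M$ acts on the in-plane momentum. The sign of the lower diagonal element differs from that printed in Eq. (2) of Ref. [9]. The present form reproduces the frequency and amplitudes given there.

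The pseudospin starts at $\mathbf s=(0,-1)$ and precesses about $\mathbf b=M\mathbf q$ at the frequency $|\mathbf b|$. Let $\Pi(\mathbf b)$ be the projector orthogonal to $\mathbf b$ in the $(\sigma_x,\sigma_z)$ plane. The measured velocity, which is the expectation of $-\hat{\mathbf A}/m$, is exactly

$$
\mathbf v(t)=\mathbf v(0)+\frac\hbar2M^T\big\langle(1-\cos|\mathbf b|t)\,\Pi(\mathbf b)\big\rangle\,\mathbf s. \tag{6}
$$

We write $M\mathbf P=\omega\mathbf e$ with $|\mathbf e|=1$, so that $\omega=(2kP_0/3m)\sqrt{2+\cos2\Theta}$. The vector $\boldsymbol\beta=M\mathbf p$ has components $\beta_\parallel$ along $\mathbf e$ and $\beta_\perp$ along the orthogonal unit vector $\mathbf e_\perp$. We set

$$
g(t)=\langle e^{i\beta_\parallel t}\rangle,\qquad \Pi_0=\Pi(\mathbf e),\qquad X=\mathbf e\mathbf e_\perp^T+\mathbf e_\perp\mathbf e^T .
$$

Thus $g$ is the first-order coherence of the gas at the separation $ut$, where $u=\hbar|M^T\mathbf e|$ is the speed in Eq. (1).

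For any state, dominated convergence in Eq. (6) shows that $\mathbf v-\mathbf v_1-\mathbf v_0\,{\rm Re}(ge^{i\omega t})\to0$ as $P_0\to\infty$ at fixed $t$. Here $\mathbf v_1=\mathbf v(0)-\mathbf v_0$ and

$$
\mathbf v_0=-\frac\hbar2M^T\Pi_0\mathbf s=v_r\frac{\cos\Theta-\sin\Theta}{2(2+\cos2\Theta)}(-\sin\Theta,\cos\Theta).
$$

When $n$ is even, $g$ is real and the error at finite boost is explicit:

$$
\mathbf v(t)=\mathbf v_1+\mathbf v_0\,g(t)\cos\omega t+\mathbf w(t)\sin\omega t+\mathbf R(t), \tag{7}
$$

$$
\mathbf w=\frac{\hbar}{2\omega}M^T\Big[\frac t2\langle\beta_\perp^2\cos\beta_\parallel t\rangle\Pi_0-\langle\beta_\perp\sin\beta_\parallel t\rangle X\Big]\mathbf s,
$$

$$
|\mathbf R|\le\frac{v_r}{\sqrt3\,\omega^2}\Big\langle2|\boldsymbol\beta|^2+t|\boldsymbol\beta|^3+\frac{t^2|\boldsymbol\beta|^4}{8}\Big\rangle .
$$

The correction of order $1/P_0$ is in quadrature, so the in-phase envelope is $g$ up to order $1/P_0^2$.

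To prove Eq. (7), let $d=|\mathbf b|-\omega-\beta_\parallel\ge0$. The identity $2\omega d=|\boldsymbol\beta|^2-(|\mathbf b|-\omega)^2$ gives

$$
d\le\frac{|\boldsymbol\beta|^2}{2\omega},\qquad 
\Big|d-\frac{\beta_\perp^2}{2\omega}\Big|=\frac{d\,\big|\beta_\parallel+|\mathbf b|-\omega\big|}{2\omega}\le\frac{|\boldsymbol\beta|^3}{2\omega^2}.
$$

Let $\alpha$ be the angle from $\mathbf e$ to $\mathbf b$. Then $\beta_\perp=|\mathbf b|\sin\alpha$ and

$$
\Pi-\Pi_0=\sin^2\!\alpha\,(\mathbf e\mathbf e^T-\mathbf e_\perp\mathbf e_\perp^T)-\sin\alpha\cos\alpha\,X .
$$

Since $|\boldsymbol\beta|^2=\omega^2\sin^2\alpha+(\omega\cos\alpha-|\mathbf b|)^2$, we find

$$
\|\Pi-\Pi_0+\beta_\perp X/\omega\|=|\sin\alpha|\,|\boldsymbol\beta|/\omega\le|\boldsymbol\beta|^2/\omega^2 .
$$

With $\Phi=(\omega+\beta_\parallel)t$, Taylor's formula now gives

$$
(1-\cos|\mathbf b|t)\,\Pi=(1-\cos\Phi)\Big(\Pi_0-\frac{\beta_\perp}{\omega}X\Big)+\frac{t\beta_\perp^2}{2\omega}\sin\Phi\;\Pi_0,
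$$

up to a matrix of norm at most $(2|\boldsymbol\beta|^2+t|\boldsymbol\beta|^3+t^2|\boldsymbol\beta|^4/8)/\omega^2$. Terms odd in $\mathbf p$ average to zero, and $\hbar\|M\|/2=v_r/\sqrt3$. This proves Eq. (7).

The envelope is not Gaussian in general, so we measure its duration by Mandel's coherence time [16]:

$$
\tau=\sqrt{\frac8\pi}\int_0^\infty|g(t)|^2dt. \tag{8}
$$

The normalization returns $\tau$ for $g=e^{-t^2/\tau^2}$, and hence Eq. (1) for a classical gas. For isotropic $n$, Parseval's identity and the Fourier transform of $1/r^2$ give

$$
\tau=\sqrt{8\pi}\,\frac\hbar u\int\rho^2dp=\sqrt{2\pi}\,\frac\hbar u\,D[n],\qquad 
D[n]=\Big\langle\frac1{|\mathbf p-\mathbf p'|}\Big\rangle. \tag{9}
$$

The damping time is thus proportional to the Coulomb self-energy of the momentum distribution.

## IV. Damping of the trapped gas at any temperature

Inserting Eq. (4) into Eq. (9), we obtain

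$$
\frac{\tau}{\tau_{\rm MB}}=\sqrt{\frac2\pi}\,\frac{1}{F_3(z)^2}\int_{-\infty}^\infty F_{5/2}(ze^{-y^2})^2dy. \tag{10}
$$

Degeneracy therefore rescales Eq. (1) by a factor independent of $\Theta$. At $T=0$, Eq. (5) and $\int_{-1}^1(1-y^2)^5dy=512/693$ give the finite value

$$
\tau_F=3.843\,\frac{\hbar}{up_F}=2.991\,\frac{\Delta}{uN^{1/3}}. \tag{11}
$$

**Ordering.** The time $\tau$ decreases strictly with $T_F$ at fixed $T$, and with $T$ at fixed $T_F$. For all $T>0$,

$$
\tau<\min(\tau_{\rm MB},\tau_F). \tag{12}
$$

By Newton's theorem, $D=\langle1/\max(|\mathbf p|,|\mathbf p'|)\rangle$. After rescaling the positions, the energy shells are spheres in six dimensions. Hence $|\mathbf p|=\zeta\sqrt{2m\varepsilon}$, where $\zeta$ is independent of $\varepsilon$ and its law does not depend on $f$.

Suppose that the difference of two normalized energy distributions changes sign once, from negative to positive. The first then has stochastically larger energy, and therefore a smaller $\tau$. This situation occurs in three cases:

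1. At fixed $T$ and $z'>z$, the ratio $f_{z'}/f_z$ increases with $\varepsilon$. The Maxwell-Boltzmann gas is the limit $z\to0$.
2. At fixed $T_F$ and $T'>T$, the two Fermi functions cross once, since their exponents are linear in $\varepsilon$.
3. Any $0\le f(\varepsilon)\le1$ lies below the Fermi step for $\varepsilon<k_BT_F$, and above it otherwise.

This proves the statement. The third case also covers nonthermal occupations $f(\varepsilon)$.

**Closed form.** At every temperature,

$$
0.9607\,\tau_s\le\tau\le\tau_s,\qquad 
\tau_s=\frac{\sqrt2\,\hbar}{u\,\delta p}=\tau_{\rm MB}\sqrt{\frac{F_3(z)}{F_4(z)}}. \tag{13}
$$

The lower and upper constants are reached as $T\to0$ and $T\to\infty$, respectively.

For the upper bound we use a crossing argument [17], with $x=p^2$. The function $L\mapsto F_{5/2}(e^L)$ is proportional to the convolution of $L_+^{3/2}$ with $(1+e^{-L})^{-1}$. Both are log-concave, and so is their convolution [18]. The function is also convex, since its second derivative is $F_{1/2}(e^L)>0$. Thus $\rho$ is both log-concave and convex in $x$.

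Let $\rho_G$ be the Gaussian with the same variance. Since $\ln(\rho/\rho_G)$ is concave in $x$, the difference $\rho-\rho_G$ is positive on one interval $(x_1,x_2)$ and nonpositive outside. Equality of the norms and variances forces $0<x_1<x_2<\infty$.

Let $l(x)$ be the affine function that equals the convex function $\rho+\rho_G$ at $x_1$ and $x_2$. Then $(\rho-\rho_G)(\rho+\rho_G-l)\le0$ everywhere, while $\int(\rho-\rho_G)\,l\,dp=0$. Hence $\int\rho^2\le\int\rho_G^2$, which is $\tau\le\tau_s$.

For the lower bound, the identity $f(\varepsilon)=\int_\varepsilon^\infty[-f'(E)]dE$ expresses the gas as a mixture of filled Fermi seas. Therefore $p^2=EB$, where $E$ is a random Fermi energy and $B$ is an independent variable of fixed law. Replacing $E$ by its mean gives a profile $\rho_0$ of the form (5) with the same variance as $\rho$.

Since $\rho_0$ is convex in $x$, Jensen's inequality gives $\int\rho\rho_0\ge\int\rho_0^2$. It follows that

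$$
\int\rho^2\ge2\int\rho\rho_0-\int\rho_0^2\ge\int\rho_0^2 .
$$

For $\rho_0$, Eqs. (5) and (11) give $\tau/\tau_s=3.8429/4=0.9607$, which completes the proof.

The experiment of Ref. [9] reached $T/T_F=0.21$. There $F_3=18.0$, $\ln z\simeq4.075$ and $F_4\simeq27.0$, so

$$
0.78\,\tau_{\rm MB}\le\tau\le0.82\,\tau_{\rm MB},\qquad \tau_F=0.88\,\tau_{\rm MB}.
$$

This reduction has the sign of the reported discrepancy, although we have not refitted the data. Cooling that gas to $T=0$ at fixed $T_F$ would lengthen $\tau$ by less than 13%.

**Long times.** At every $T>0$, the envelope changes sign infinitely often. It decays exponentially at the rate $uy_0/\hbar$, where

$$
y_0={\rm Im}\sqrt{2mk_BT(\ln z+i\pi)} .
$$

This is the Matsubara scale that also damps Friedel oscillations.

To see this, set $r=ut/\hbar$. The function $F_{5/2}$ is analytic off $(-\infty,-1]$ and singular at $-1$. Thus $\rho$ is analytic for $|{\rm Im}\,p|<y_0$, has Gaussian decay along this strip, and has a singularity on its boundary. Consequently, $\int_0^\infty|g|e^{yr}dr$ converges for $y<y_0$ and diverges for $y>y_0$.

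The transform $\mathcal L(y)=\int_0^\infty ge^{yr}dr$ satisfies $\mathcal L(y)=2\pi\rho(iy)-\mathcal L(-y)$. The right-hand side is regular at $y_0$, because $F_{5/2}$ is analytic on the positive axis. By Landau's theorem [19], the Laplace transform of a function that eventually keeps one sign is singular at its abscissa of convergence. Hence $g$ cannot eventually keep one sign.

## V. Pauli limit for arbitrary states

We now drop the assumptions of equilibrium, harmonic confinement and ideal gas for the initial state. Let $a$ be the ratio of $\Delta$ to the smallest principal rms size $\Delta_{\min}$.

**Isotropic momentum distribution.** Every $N$-fermion state with isotropic $n$ satisfies

$$
\tau\le\kappa^{1/3}\,\tau_P,\qquad 
\tau\le\big[1+C\,a^{2/3}N^{-2/9}\big]\tau_P, \tag{14}
$$

where $\kappa^{1/3}<1.134$, $C$ is a universal constant, and

$$
\tau_P=\frac{\sqrt{10\pi}\,C_*}{(6\pi^2)^{1/3}}\,\frac{\Delta}{uN^{1/3}}=3.004\,\frac{\Delta}{uN^{1/3}}. \tag{15}
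$$

The constant $C_*$ is given in Eq. (16). There are states for which $\tau/\tau_P\to1$ as $N\to\infty$.

We first find the best constant in $D[n]\le C_*\sqrt{I[n]}$. Among normalized densities, the stellar energy $I-D/2$ has a minimizer that is radially decreasing and compactly supported [20]. Under a dilation, $I$ scales as $\lambda^2$ and $D$ as $\lambda$. The minimum over $\lambda$ is $-D^2/16I$, so this minimizer $n_*$ maximizes $D/\sqrt I$.

Let $U(\mathbf p)=\int n_*(\mathbf p')|\mathbf p-\mathbf p'|^{-1}d^3p'$. Varying the homogeneous ratio $D\,I^{-1/2}(\int n)^{-7/6}$ gives, on the support of $n_*$,

$$
U=\frac{7D}{12}+\frac{5D}{12I}\,n_*^{2/3}.
$$

We take the Laplacian and choose the unit of momentum so that $n_*=n_c\theta^{3/2}$, with $\nabla^2\theta=-\theta^{3/2}$ and $\theta(0)=1$. This is the Lane-Emden equation of a nonrelativistic white dwarf. Its first zero is $\xi_1=3.65375$, and $\chi=-\xi_1^2\theta'(\xi_1)=2.71406$ [21].

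Normalization gives $4\pi n_c\chi=1$, and then $U=1/\xi_1+\theta/\chi$. Comparing the two forms of $U$ yields $D=12/(7\xi_1)$ and $I=5\chi n_c^{2/3}/(7\xi_1)$. Therefore

$$
C_*=\frac{12\,(4\pi)^{1/3}}{\sqrt{35\,\xi_1}\;\chi^{1/6}}=2.0889. \tag{16}
$$

Together with Eqs. (3) and (9), this proves the first inequality in Eq. (14).

For the second inequality we set $\hbar=1$. Let $|\mathbf r,\mathbf p\rangle$ be minimum-uncertainty Gaussian packets with position covariance $\eta^2\Sigma$. The Husimi function $W=\langle\mathbf r,\mathbf p|\gamma|\mathbf r,\mathbf p\rangle$ lies in $[0,1]$ and has position covariance $(1+\eta^2)\Sigma$. By the classical version of Eq. (3), its momentum distribution $\tilde n$ obeys

$$
D[\tilde n]\le C_*\sqrt{5(1+\eta^2)}\;\ell .
$$

Let $G(\mathbf r)=\langle e^{i\mathbf p\cdot\mathbf r}\rangle$, so that $D[n]=(2\pi^2)^{-1}\int|G|^2r^{-2}d^3r$. Passing to $\tilde n$ multiplies $|G|^2$ by $\exp(-\mathbf r\cdot\Sigma^{-1}\mathbf r/4\eta^2)$. Using $1-e^{-y^2}\le y$, we obtain

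$$
D[n]-D[\tilde n]\le\frac{1}{4\pi^2\eta\Delta_{\min}}\int\frac{|G|^2}{r}d^3r=\frac{\langle|\mathbf p-\mathbf p'|^{-2}\rangle}{\pi\eta\Delta_{\min}} .
$$

The Hardy-Littlewood-Sobolev inequality [22] bounds the last average by a constant times $\|n\|_{3/2}^2$. Hölder's inequality gives $\|n\|_{3/2}^2\le I[n]$, which Eq. (3) bounds by a constant times $\ell^2$. Hence

$$
D[n]\le\sqrt5\,C_*\ell\,\Big[1+\frac{\eta^2}{2}+C'\,\frac{aN^{-1/3}}{\eta}\Big].
$$

The choice $\eta^3=aN^{-1/3}$ gives the second inequality in Eq. (14).

To show optimality, let $W_*$ be the indicator function of the set $|\mathbf r|\le[6\pi^2Nn_*(\mathbf p)]^{1/3}$. Using isotropic packets of spatial width $N^{1/6}$, define

$$
\gamma=\int W_*\,|\mathbf r,\mathbf p\rangle\langle\mathbf r,\mathbf p|\,\frac{d^3r\,d^3p}{(2\pi)^3}.
$$

Then $0\le\gamma\le1$ and ${\rm Tr}\,\gamma=N$. Every such operator is the one-body density matrix of an $N$-fermion mixed state [23].

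For this state, $5\ell^2=I[n_*]+O(N^{-1/3})$. Its momentum distribution is $n_*$ convolved with an isotropic Gaussian of width $N^{-1/6}/2$. It converges to $n_*$ in $L^{6/5}$, where $D$ is continuous [22]. Thus $D/(\sqrt5\,\ell)\to C_*$, which means $\tau/\tau_P\to1$.

Comparing Eqs. (11) and (15), we find

$$
\tau_F/\tau_P=0.996 .
$$

At large $N$, fixed size and bounded aspect ratio, no choice of trap, interaction or preparation that leaves $n$ isotropic can gain more than 0.5% over the ideal harmonic Fermi sea.

**Arbitrary momentum distribution.** Squeezing the momentum along one axis can lengthen $\tau$ without limit for one boost direction. It cannot do so on average, unless the momentum spread normal to the plane grows. Let $\bar\tau$ be the uniform average of $\tau$ over the direction $\mathbf e$ of $M\mathbf P$, and let $\delta p_z^2=\langle p_z^2\rangle$. Every $N$-fermion state satisfies

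$$
\bar\tau\le\frac{9\sqrt2}{3^{1/4}\sqrt\pi}\,\frac1{v_r}\sqrt{\frac{\kappa\,\Delta^3\,\delta p_z}{N\hbar}}. \tag{17}
$$

Averaging Eq. (8) over $\mathbf e$ turns it into a two-dimensional Fourier integral, which gives

$$
\bar\tau=\sqrt{8/\pi}\,\big\langle|\boldsymbol\beta-\boldsymbol\beta'|^{-1}\big\rangle .
$$

Let $\nu$ be the density of $\boldsymbol\beta$, and let $n_2=\int n\,dp_z$. The sharp planar Hardy-Littlewood-Sobolev inequality [22], followed by Hölder's inequality, yields

$$
\big\langle|\boldsymbol\beta-\boldsymbol\beta'|^{-1}\big\rangle\le2\sqrt\pi\,\|\nu\|_{4/3}^2\le2\sqrt\pi\int\nu^{3/2}=\frac{2\sqrt\pi}{\sqrt{\det M}}\int n_2^{3/2}d^2p .
$$

Next, for $\lambda,\mu>0$, Young's inequality gives

$$
n\,(\lambda-\mu p_z^2)\le\tfrac35n^{5/3}+\tfrac25(\lambda-\mu p_z^2)_+^{5/2}.
$$

The profile $(\lambda-\mu p_z^2)_+^{3/2}$ therefore minimizes $\int n^{5/3}dp_z$ at fixed $\int n\,dp_z$ and $\int p_z^2n\,dp_z$. For $\lambda=\mu=1$, these three integrals equal $5\pi/16$, $3\pi/8$ and $\pi/16$. By scaling,

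$$
n_2^{3/2}\le3\sqrt{\frac{3\pi}2}\,\Big(\frac15\int n^{5/3}dp_z\Big)^{3/4}\Big(\int p_z^2n\,dp_z\Big)^{1/4}.
$$

Hölder's inequality then gives $\int n_2^{3/2}d^2p\le3\sqrt{3\pi/2}\,(I/5)^{3/4}\delta p_z^{1/2}$. Inserting Eq. (3) and $\det M=\sqrt3\,(2k/3m)^2$ proves Eq. (17).

We do not claim that the constant in Eq. (17) is optimal, but it is not far from it. For the harmonic Fermi sea, averaging Eq. (11) gives $\bar\tau=4.30\,\hbar/(v_rp_F)$. The bound equals $4.73\sqrt\kappa\,\hbar/(v_rp_F)$, so this gas reaches at least 75% of it.

## VI. Conclusions

We have obtained the damping time of the non-Abelian *Zitterbewegung* for a trapped ideal Fermi gas at any degeneracy. It is shorter than the Maxwell-Boltzmann prediction, saturates at low temperature, and is given within 4% by $\tau_{\rm MB}\sqrt{F_3/F_4}$. We have also shown that the saturation is not a feature of the ideal gas. The Pauli principle bounds the damping time of all fermionic states, and for isotropic momentum distributions the harmonic Fermi sea is within 0.5% of the optimum at large $N$.

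These results concern the large-boost envelope in a static field, with the finite-boost error for even momentum distributions bounded in Eq. (7). Within this setting, a substantially longer oscillation in all directions requires a more dilute cloud or a larger momentum spread normal to the plane.
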